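\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,url,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fix}[1]{\mathrm{Fix}(#1)}
\newcommand{\inv}[1]{\mathrm{Inv}(#1)}
\newcommand{\End}[1]{\mathrm{End}(#1)}

\numberwithin{equation}{section}

\begin{document}

\title{Finitely integrable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is called finitely integrable if it is the derived subgroup of a group in which it has finite index.
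We characterize the finitely integrable abelian groups, which settles the abelian case of a problem of Ara\'ujo, Cameron, Casolo and Matucci.
An abelian group $A$ is finitely integrable if and only if some finite abelian group of odd order acts on $A$ with finitely many fixed points on $A/2A$.
For countable periodic groups, we show that this amounts to three explicit conditions on the Ulm invariants.
We also give numerical criteria for algebraically compact and for completely decomposable groups, and we study how small the index can be made.
\end{abstract}

\maketitle

\section{Introduction}

The question of which groups occur as derived subgroups goes back to Burnside \cite{Bur} and B.~H.~Neumann \cite{Neu}. It has recently been studied both structurally \cite{ACCM,ACCMQ} and algorithmically \cite{KT}. A group $H$ with $H'\simeq A$ is called an \emph{integral} of $A$. Guralnick \cite{Gur} observed that every abelian group has one, namely its wreath product with a group of order two. If $A$ is infinite, it has infinite index in this integral. We are concerned with the groups that have finite index in some integral. They are called \emph{finitely integrable}.

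The problem of describing these groups was raised by Ara\'ujo, Cameron, Casolo and Matucci \cite[Problem 10.8]{ACCM}. They found that an infinite direct sum of cyclic $2$-groups of distinct orders is not finitely integrable. The abelian case was taken up by the same authors and Quadrelli in \cite[Section 5.2]{ACCMQ}. They proved that direct squares are finitely integrable, and reduced the periodic case to reduced $2$-groups. For these they found a necessary condition on the Ulm invariants, which is (U1) below, and showed by an example that it is not sufficient. They remarked that for countable groups the answer must be encoded in the Ulm invariants, and left open how. For torsion-free groups, they gave a negative example and a sufficient condition involving one automorphism of odd order.

We give a necessary and sufficient condition valid for all abelian groups, together with an explicit integral whenever it holds (Theorem \ref{thm:main}). We then read the condition off the Ulm invariants for every countable periodic group, and more generally whenever the reduced $2$-part is totally projective (Theorem \ref{thm:ulm}). Exactly two further obstructions have to be added to (U1). Both are divisibility constraints, imposed by an infinite run of small invariants on all the later ones. Algebraically compact groups and completely decomposable groups have criteria of their own (Propositions \ref{p:compact} and \ref{p:cd}). Non-abelian groups are not considered here.

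The characterization also gives information about the index. For countable periodic groups, the least possible odd part of the index is $1$, $3$, $7$ or $21$, and we decide which (Proposition \ref{p:odd}). There is no such bound for uncountable $2$-groups. For countable torsion-free groups, any finite abelian group of odd order can be forced to be a quotient of $H/H'$ (Theorem \ref{thm:tf}). In particular, the acting group in our criterion cannot be replaced by a single automorphism.

Section \ref{sec:terminology} fixes the notation and states the two main theorems. Section \ref{sec:coprime} collects the facts on coprime action that yield the necessary conditions. The integrals are constructed in Section \ref{sec:ext}, and Section \ref{sec:split} contains the combinatorial lemma on Ulm invariants. The main theorems are proved in Section \ref{sec:proofs}, where we also treat other classes of groups and give counterexamples. Section \ref{sec:index} is about the index. Our reference for abelian groups is \cite{Fuchs}.

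\section{Terminology and main results}\label{sec:terminology}

\subsection{Integrals and actions}

The abelian groups to be integrated are written additively, and $B^k$ is the direct sum of $k$ copies of $B$. We write $\Z_2$ for the ring of $2$-adic integers and $\zeta_m$ for a primitive $m$-th root of unity. Every abelian $2$-group is a $\Z_2$-module.

Groups act by automorphisms, not necessarily faithfully. If $K$ acts on $A$, then $\fix{A,K}$ is the subgroup of fixed points, and
\[[A,K]=\langle a-ka:\ a\in A,\ k\in K\rangle.\]
A \emph{finite-index integral} of $A$ is a group $H$ such that $H'=A$ and $|H:A|$ is finite. The finite abelian group $H/A$ then acts on $A$ by conjugation.

An action of $Q$ on $A$ will be called \emph{tight} if $Q$ is a finite abelian group of odd order and $\fix{A/2A,Q}$ is finite. The dimension of this space over $\F_2$ is the \emph{defect} of the action.

\subsection{Ulm invariants}

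Let $A[n]=\{a\in A: na=0\}$. The subgroups $2^\sigma A$ are defined for all ordinals by $2^0A=A$, by $2^{\sigma+1}A=2(2^\sigma A)$, and by intersections at limit ordinals. The \emph{Ulm invariants} of $A$ at the prime $2$ are the cardinals
\[u_A(\sigma)=\dim_{\F_2}\ (2^\sigma A)[2]\,/\,(2^{\sigma+1}A)[2].\]
They are additive on direct sums. An infinite cardinal $\kappa$ is regarded as divisible by every positive integer $d$, with $\kappa/d=\kappa$.

A periodic abelian group decomposes as $A=D\oplus R$, where $D$ is its largest $2$-divisible subgroup and $R\simeq A/D$ is a reduced $2$-group. We call $R$ the \emph{reduced $2$-part} of $A$.

A $2$-group in which all elements of order $2$ have infinite height is divisible \cite[\S 20]{Fuchs}. Applied to $2^\sigma R$, where $R$ is a reduced $2$-group, this gives
\begin{equation}\label{eq:nonzero}
2^\sigma R\neq0\quad\Longrightarrow\quad u_R(\sigma+n)\neq0\ \text{ for some }n<\omega.
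\end{equation}

A function $u$ from ordinals to cardinals is \emph{admissible} if it vanishes from some ordinal on and
\begin{equation}\label{eq:adm}
\sum_{n<\omega}u(\sigma+n)\ \geq\ \sum_{\rho\geq\sigma+\omega}u(\rho)\qquad\text{for every ordinal }\sigma.
\end{equation}
The \emph{totally projective} $2$-groups form a class of reduced $2$-groups which contains all countable ones and is closed under direct sums. We only need their classification, due to Hill and to Crawley and Hales. It extends the theorems of Ulm and Zippin.

\begin{theorem}[{\cite[Theorems 83.3 and 83.6]{Fuchs}}]\label{thm:hill}
The assignment $R\mapsto u_R$ is a bijection between the isomorphism types of totally projective $2$-groups and the admissible functions.
\end{theorem}

\subsection{Main results}

The first theorem applies to arbitrary abelian groups. The \emph{inversion extension} $\inv{A,Q,\bar d}$ in condition (4) is a semidirect product defined in Section \ref{sec:ext}.

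\begin{theorem}\label{thm:main}
For an abelian group $A$, the conditions below are equivalent:
\begin{enumerate}
\item $A$ is finitely integrable;
\item $A/[A,K]$ is finite for some finite abelian group $K$ acting on $A$;
\item $A$ admits a tight action;
\item $A$ is the derived subgroup of $\inv{A,Q,\bar d}$ for some action of a finite abelian group $Q$ of odd order and some finite tuple $\bar d$ of fixed points.
\end{enumerate}
\end{theorem}

For the second theorem, consider the following properties of a function $u$ from ordinals to cardinals.
\begin{itemize}
\item[(U1)] There are only finitely many $\sigma$ with $u(\sigma)=1$, and all of them are finite ordinals.
\item[(U2)] Whenever $u(\sigma+n)\in\{0,3\}$ for all $n<\omega$, every $u(\rho)$ with $\rho\geq\sigma+\omega$ is divisible by $3$.
\item[(U3)] Whenever $u(\sigma+n)\in\{0,2,4\}$ for all $n<\omega$, every $u(\rho)$ with $\rho\geq\sigma+\omega$ is divisible by $2$.
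\end{itemize}

\begin{theorem}\label{thm:ulm}
Let $A$ be a periodic abelian group with reduced $2$-part $R$. If $R$ is totally projective, in particular if $A$ is countable, then the conditions below are equivalent:
\begin{enumerate}
\item $A$ is finitely integrable;
\item $R$ has an automorphism of odd order (possibly $1$) with finitely many fixed points;
\item $u_R$ satisfies {\rm(U1)}, {\rm(U2)} and {\rm(U3)};
\item $R\simeq F\oplus B^2\oplus C^3$ for a finite group $F$ and some groups $B,C$.
\end{enumerate}
The implications $(4)\Rightarrow(1)\Leftrightarrow(2)\Rightarrow(3)$ hold without any assumption on $R$.
\end{theorem}

Neither of the two one-way implications can be reversed for arbitrary $2$-groups, see Proposition \ref{p:corner} and the comment after it.

An action as in Theorem \ref{thm:main}(2) need not be induced by any integral (Example \ref{ex:obstruction}). We therefore keep only the odd part of $K$, and replace its $2$-part by the inversion $a\mapsto-a$. In Theorem \ref{thm:ulm}, most of the work goes into $(3)\Rightarrow(4)$. Every cardinal other than $1$ can be written as $2b+3c$, but these expressions have to be chosen so that both $b$ and $c$ are admissible.

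\section{Coprime action}\label{sec:coprime}

We begin with three standard consequences of averaging.

\begin{lemma}\label{l:average}
Let a finite abelian group $Q$ of odd order act on $A$, and put $V=A/2A$.
\begin{enumerate}
\item $V=\fix{V,Q}\oplus[V,Q]$.
\item $\fix{A,Q}$ maps onto $\fix{V,Q}$.
\item If $V_0\leq\dots\leq V_r$ are invariant subspaces of $V$, then
\[\dim\fix{V,Q}\geq\sum_{i=1}^r\dim\fix{V_i/V_{i-1},Q}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=\sum_{q\in Q}q\in\Z Q$, and let $W$ be any $\F_2Q$-module. Since $|Q|$ is odd, $t$ is a projection of $W$ onto $\fix{W,Q}$. It kills $[W,Q]$, and $w-tw=\sum_q(w-qw)\in[W,Q]$ for every $w\in W$. This gives (1). If $a+2A$ is fixed, then $ta$ is a fixed representative of this coset, which gives (2). In the same way, $\fix{V_i,Q}$ maps onto $\fix{V_i/V_{i-1},Q}$, with kernel $\fix{V_{i-1},Q}$. This gives (3).
\end{proof}

The next lemma extends \cite[Corollary 4.6]{ACCMQ}, which deals with integrals that are $2$-groups.

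\begin{lemma}\label{l:necessary}
Let $A$ be an abelian group.
\begin{enumerate}
\item If $H$ is a finite-index integral of $A$ and $K=H/A$, then $A/[A,K]$ is finite.
\item If a finite abelian group $K$ acts on $A$ and $A/[A,K]$ is finite, then the odd part of $K$ acts tightly.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derived subgroup $A/[A,K]$ of $H/[A,K]$ is central. Hence the commutator induces a map $K\times K\to A/[A,K]$ which is a homomorphism in each variable. Its finitely many values have finite order and generate the abelian group $A/[A,K]$.

(2) Write $K=Q\times S$, where $|Q|$ is odd and $S$ is a $2$-group. The group $W=A/(2A+[A,Q])$ is an $\F_2S$-module. Let $J$ be the augmentation ideal of $\F_2S$. Since $W/JW$ is a quotient of $A/[A,K]$, there is a finite submodule $W_0$ with $W=W_0+JW$. Then $W=W_0+J^nW$ for all $n$. The ideal $J$ is nilpotent, so $W=W_0$. Finally, $W\simeq\fix{A/2A,Q}$ by Lemma \ref{l:average}(1).
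\end{proof}

On a reduced $2$-group, a tight action has a simple form. The finiteness of the summand $R_0$ below also appears in the proof of \cite[Theorem 5.10]{ACCMQ}.

\begin{lemma}\label{l:decomposition}
Let $Q$ act tightly on a reduced $2$-group $R$. Then $R=R_0\oplus R_1\oplus\dots\oplus R_s$, where
\begin{enumerate}
\item $R_0=\fix{R,Q}$ is finite;
\item each $R_i$ with $i\geq1$ is a $\Z_2[\zeta_{m_i}]$-module, for some divisor $m_i>1$ of $|Q|$;
\item for $i\geq1$, all Ulm invariants of $R_i$ are divisible by $d_i$, the multiplicative order of $2$ modulo $m_i$, and $d_i\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $|Q|$ is invertible in $\Z_2$, we have $\Z_2Q\simeq\Z_2\times\prod_{i=1}^s\Z_2[\zeta_{m_i}]$. The first factor belongs to the trivial character, and the other factors to the Galois orbits of non-trivial characters. The corresponding idempotents decompose $R$, with $R_0=\fix{R,Q}$. This proves (2).

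The quotient $\Z_2[\zeta_{m_i}]/(2)$ is the field with $2^{d_i}$ elements. The sections defining the Ulm invariants of $R_i$ are vector spaces over this field, which proves (3).

The group $R_0/2R_0$ embeds into $\fix{R/2R,Q}$, so $R_0=F+2R_0$ for a finite subgroup $F$. Choose $e$ with $2^eF=0$. Then $2^eR_0=2^{e+1}R_0$ is divisible, hence zero. Therefore $R_0=F+2^eR_0=F$.
\end{proof}

\section{Inversion extensions}\label{sec:ext}

\begin{de}\label{def:ext}
Let a finite abelian group $Q$ of odd order act on $A$, and let $\bar d=(d_1,\dots,d_k)$ be a tuple of elements of $\fix{A,Q}$, possibly empty. Denote by $e_1,\dots,e_k$ the standard basis of $\Z^k$, and put
\[E=(A\oplus\Z^k)\,/\,\langle 2e_i-d_i:\ 1\leq i\leq k\rangle.\]
Extend the action of $Q$ to $E$ by fixing every $e_i$. This respects the relations, because the $d_i$ are fixed. Let $\{\pm1\}$ act on $E$ by multiplication. The \emph{inversion extension} is the group
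\[\inv{A,Q,\bar d}=E\rtimes(Q\times\{\pm1\}).\]
\end{de}

\begin{lemma}\label{l:ext}
The group $A$ is a subgroup of index $2^{k+1}|Q|$ in $H=\inv{A,Q,\bar d}$, and
\[H'=2A+[A,Q]+\langle d_1,\dots,d_k\rangle.\]
\end{lemma}

\begin{proof}
An element $\sum n_i(2e_i-d_i)$ of $A\oplus\Z^k$ lies in $A$ only if all $n_i$ vanish. So $A$ embeds into $E$, and $E/A\simeq(\Z/2)^k$. Both factors of the semidirect product are abelian, hence
\[H'=[E,Q\times\{\pm1\}]=[E,Q]+2E.\]
Here $[E,Q]=[A,Q]$ and $2E=2A+\langle d_1,\dots,d_k\rangle$.
\end{proof}

Our supply of tight actions comes from automorphisms of orders $3$ and $7$. They are used for homocyclic groups in \cite[Section 4]{ACCM} and \cite[Lemma 5.9]{ACCMQ}.

\begin{example}\label{ex:21}
Let $A=A_0\oplus B^2\oplus C^3$, where $A_0/2A_0$ is finite and $C$ is a $\Z_2$-module. The order of $2$ modulo $7$ is $3$, so we can identify
\[B^2=\Z[\zeta_3]\otimes_\Z B,\qquad C^3=\Z_2[\zeta_7]\otimes_{\Z_2}C.\]
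Let $f$ act on the three summands as $1$, $\zeta_3$ and $\zeta_7$. Both $1-\zeta_3$ and $1-\zeta_7$ are invertible modulo $2$. Hence $\fix{A/2A,\langle f\rangle}=A_0/2A_0$, and $\langle f\rangle$ acts tightly. The order of $f$ divides $21$. It divides $3$ if $C=0$, and it divides $7$ if $B=0$.
\end{example}

\begin{remark}
For a finite $2$-group and $Q=1$, adjoining halves and then inverting is the construction of \cite[Lemma 5.1]{ACCMQ}. More generally, any single automorphism $f$ of $A$ extends to an abelian group $E\geq A$ with $(1-f)E=A$ and $E/A\simeq A/(1-f)A$. See \cite[Theorem 4.2]{Hou} for finite groups, and \cite[Lemma 3.1 and Section 6]{JPSZ} in general. Definition \ref{def:ext} is an equivariant variant of this enlargement for $f=-1$. The next example shows that there is no such enlargement for several commuting automorphisms in general.
\end{remark}

\begin{example}\label{ex:obstruction}
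Let $K$ be elementary abelian of order $8$, acting by multiplication on $A=\F_2K$. Then $|A/[A,K]|=2$. We claim that no integral $H$ of $A$ induces the group $K$ on $A$.

Suppose that $H$ does, and take $x,y\in H$. Let $L<K$ be generated by their images. In $H/[A,L]$, both $x$ and $y$ centralize $A/[A,L]\simeq\F_2[K/L]$. Their commutator in this quotient therefore does not change if they are multiplied by elements of $A$. Conjugation by $H$ preserves the cosets of $A=H'$, so the commutator is a fixed point of $K$ in $\F_2[K/L]$. As $|K/L|$ is even, it has augmentation zero. Thus all commutators of $H$ lie in $[A,K]\neq A$, a contradiction.
\end{example}

\section{The splitting lemma}\label{sec:split}

A \emph{block} is a set of ordinals $\{\lambda+n:n<\omega\}$, where $\lambda$ is zero or a limit ordinal. The blocks are well ordered in the obvious way. If an admissible function is non-zero somewhere above a block $X$, then by \eqref{eq:adm} it is non-zero at infinitely many points of $X$.

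\begin{lemma}\label{l:sub}
Let $u$ be admissible and let $w\leq u$ pointwise. Assume the following for every block $X$ such that $w$ is non-zero somewhere above $X$:
\begin{itemize}
\item $w$ is non-zero at infinitely many points of $X$;
\item $w(\sigma)=u(\sigma)$ whenever $\sigma\in X$ and $u(\sigma)$ is infinite.
\end{itemize}
Then $w$ is admissible.
\end{lemma}

\begin{proof}
Let $\sigma$ lie in the block $X$. If $w$ vanishes above $X$, then \eqref{eq:adm} holds trivially for $w$. Otherwise,
\[\sum_{n<\omega}w(\sigma+n)=\aleph_0+\sup_{n<\omega}w(\sigma+n)=\aleph_0+\sup_{n<\omega}u(\sigma+n)=\sum_{n<\omega}u(\sigma+n).\]
The last sum is at least $\sum_{\rho\geq\sigma+\omega}u(\rho)\geq\sum_{\rho\geq\sigma+\omega}w(\rho)$.
\end{proof}

\begin{lemma}[Splitting lemma]\label{l:split}
Let $u$ be an admissible function satisfying {\rm(U1)}, {\rm(U2)} and {\rm(U3)}. Then
\[u=u_F+2w_2+3w_3\]
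for a finite abelian $2$-group $F$ and admissible functions $w_2,w_3$.
\end{lemma}

\begin{proof}
Every non-negative integer $m\neq1$ can be written as $2b+3c$ with $b,c\geq0$. Applying this to $m-2$ and to $m-3$, we see that
\begin{equation}\label{eq:choice}
\text{$b>0$ is possible if $m\notin\{0,1,3\}$,}\qquad\text{$c>0$ is possible if $m\notin\{0,1,2,4\}$.}
\end{equation}
By (U1), there is a finite group $F$ such that $u_F(\sigma)=1$ if $u(\sigma)=1$, and $u_F(\sigma)=0$ otherwise.

Call a block \emph{$2$-rich} if $u$ takes a value outside $\{0,3\}$ at infinitely many of its points. Call it \emph{$3$-rich} if $u$ takes a value outside $\{0,2,4\}$ at infinitely many of its points. Since $u$ eventually vanishes, there is a first block $Y$ that lacks one of these two properties. If $Y$ is not $2$-rich, put $d=3$ and $d'=2$. Otherwise $Y$ is not $3$-rich, and we put $d=2$ and $d'=3$. By (U2) or (U3), respectively, there is $\tau\in Y$ such that $u(\sigma)$ is divisible by $d$ for all $\sigma\geq\tau$.

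In every block $X$ below $Y$, choose disjoint infinite subsets $X_2,X_3$ such that $u$ avoids $\{0,1,3\}$ on $X_2$ and avoids $\{0,1,2,4\}$ on $X_3$. This is possible because $X$ is both $2$-rich and $3$-rich, and the value $1$ occurs only finitely often. Now define $w_2$ and $w_3$ as follows.
\begin{itemize}
\item If $\sigma\geq\tau$, put $w_d(\sigma)=u(\sigma)/d$ and $w_{d'}(\sigma)=0$.
\item If $\sigma<\tau$ and $u(\sigma)$ is infinite, put $w_2(\sigma)=w_3(\sigma)=u(\sigma)$.
\item If $\sigma<\tau$ and $u(\sigma)$ is finite, write $u(\sigma)-u_F(\sigma)=2w_2(\sigma)+3w_3(\sigma)$. By \eqref{eq:choice}, we can do so with $w_2>0$ on every $X_2$ and $w_3>0$ on every $X_3$.
\end{itemize}
Then $u=u_F+2w_2+3w_3$, and it remains to check the assumptions of Lemma \ref{l:sub}.

For blocks below $Y$, they hold for both functions by construction. Let $X$ be $Y$ or a later block. The function $w_{d'}$ vanishes above $X$, so there is nothing to check for it. The function $w_d$ agrees with $u$ wherever $u$ is infinite. If $w_d$ is non-zero somewhere above $X$, then so is $u$, and hence $u$ is non-zero at infinitely many points of $X$. All but finitely many of them are at least $\tau$, and $w_d$ is non-zero at those.
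\end{proof}

\section{Characterization theorems}\label{sec:proofs}

We prove the general theorem first, and then use it for periodic groups.

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$ and $(2)\Rightarrow(3)$ are the two parts of Lemma \ref{l:necessary}.

$(3)\Rightarrow(4)$. Let $Q$ act tightly with defect $k$. By Lemma \ref{l:average}(2), there are $d_1,\dots,d_k\in\fix{A,Q}$ whose images form a basis of $\fix{A/2A,Q}$. Lemma \ref{l:average}(1) gives
\[A=2A+[A,Q]+\langle d_1,\dots,d_k\rangle.\]
By Lemma \ref{l:ext}, this is the derived subgroup of $\inv{A,Q,\bar d}$.

$(4)\Rightarrow(1)$. The index is finite by Lemma \ref{l:ext}.
\end{proof}

The proof also keeps track of the index.

\begin{corollary}\label{c:index}
If $H$ is a finite-index integral of an abelian group $A$, then the odd part of $H/A$ acts tightly on $A$. Conversely, a tight action of $Q$ with defect $k$ yields an integral in which $A$ has index $2^{k+1}|Q|$.
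\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:ulm}]
Write $A=D\oplus R$ as in Section \ref{sec:terminology}. The subgroup $D$ is characteristic and lies in $2A$. So a tight action on $A$ induces a tight action on $A/D\simeq R$. Conversely, a tight action on $R$ extends to a tight action on $A$ that is trivial on $D$. By Theorem \ref{thm:main}, condition (1) holds if and only if $R$ admits a tight action.

$(4)\Rightarrow(1)$ now follows from Example \ref{ex:21}.

$(2)\Rightarrow(1)$. The cyclic group generated by the automorphism acts tightly, by Lemma \ref{l:average}(2).

$(1)\Rightarrow(2)$. Decompose $R$ by Lemma \ref{l:decomposition}. Let $f$ be the identity on $R_0$, and the multiplication by $\zeta_{m_i}$ on $R_i$ for $i\geq1$. It has odd order. Since $1-\zeta_{m_i}$ is a unit of $\Z_2[\zeta_{m_i}]$, the fixed points of $f$ form the finite group $R_0$.

$(1)\Rightarrow(3)$. With the same decomposition, write $u=u_R$ and $u_i=u_{R_i}$, so that $u=u_0+\dots+u_s$. Choose $N<\omega$ with $2^NR_0=0$. For $\sigma\geq N$ we have $u_0(\sigma)=0$, and every other $u_i(\sigma)$ is either $0$ or at least $2$. Hence
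\begin{equation}\label{eq:one}
\text{for $\sigma\geq N$, no subsum of $u_0(\sigma)+\dots+u_s(\sigma)$ is equal to $1$.}
\end{equation}
This proves (U1).

Let $\sigma$ satisfy the hypothesis of (U2) or (U3), and let $\rho\geq\sigma+\omega$. Consider any $i$ with $u_i(\rho)\neq0$. Then $i\geq1$ and $2^{\sigma+N}R_i\neq0$. By \eqref{eq:nonzero}, there is $n\geq N$ with $u_i(\sigma+n)\neq0$.
\begin{itemize}
\item In the case of (U2), we have $u(\sigma+n)=3$, and \eqref{eq:one} forces $u_i(\sigma+n)=3$. Thus $d_i=3$.
\item In the case of (U3), we have $u(\sigma+n)\in\{2,4\}$, and \eqref{eq:one} forces $u_i(\sigma+n)\in\{2,4\}$. Thus $d_i$ is even.
\end{itemize}
Since $u_i(\rho)$ is divisible by $d_i$, the sum $u(\rho)$ is divisible by $3$ in the first case and by $2$ in the second.

$(3)\Rightarrow(4)$. This is the only step where $R$ has to be totally projective. By Theorem \ref{thm:hill}, $u_R$ is admissible, so Lemma \ref{l:split} gives $u_R=u_F+2w_2+3w_3$. Choose totally projective groups $B,C$ with $u_B=w_2$ and $u_C=w_3$. The totally projective groups $R$ and $F\oplus B^2\oplus C^3$ have the same Ulm invariants, hence they are isomorphic.
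\end{proof}

Theorem \ref{thm:main} can be made explicit for two other classical families. The first includes all abelian groups that carry a compact Hausdorff group topology. They are regarded here as abstract groups.

\begin{proposition}\label{p:compact}
An algebraically compact abelian group $A$ is finitely integrable if and only if $u_A(n)=1$ for only finitely many $n<\omega$.
\end{proposition}

\begin{proof}
The subspaces $V_n=(A[2^n]+2A)/2A$ of $A/2A$ form a chain invariant under all automorphisms of $A$. Multiplication by $2^n$ on $A[2^{n+1}]$ induces an isomorphism
\[V_{n+1}/V_n\simeq(2^nA)[2]/(2^{n+1}A)[2].\]
Every action on a one-dimensional space over $\F_2$ is trivial. By Lemma \ref{l:average}(3), the number of $n$ with $u_A(n)=1$ is at most the defect of any tight action.

Conversely, $A$ is the direct sum of a $2$-divisible group and the $2$-adic completion of a direct sum $M$ of cyclic $\Z_2$-modules, in which $\Z/2^{n+1}$ occurs $u_A(n)$ times \cite[\S 40]{Fuchs}. Write every multiplicity other than $1$, including that of $\Z_2$, as $2b+3c$. We obtain $M\simeq M_0\oplus B^2\oplus C^3$ with $M_0$ finitely generated over $\Z_2$. Completion commutes with finite direct sums, so Example \ref{ex:21} applies to $A$.
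\end{proof}

A torsion-free group is \emph{completely decomposable} if it is a direct sum of groups of rank one. Such a group is determined by the multiplicities of the isomorphism types of the summands \cite[\S 86]{Fuchs}. Call a type \emph{exceptional} for $A$ if it is not $2$-divisible and its multiplicity in $A$ is finite and odd.

\begin{proposition}\label{p:cd}
A completely decomposable group is finitely integrable if and only if it has finitely many exceptional types.
\end{proposition}

\begin{proof}
Suppose that $A$ has finitely many exceptional types. Let $A_0$ consist of all $2$-divisible summands and of one summand of each exceptional type. Then $A_0/2A_0$ is finite and $A\simeq A_0\oplus B^2$, so Example \ref{ex:21} applies.

Conversely, let $Q$ act tightly. Write $A=\bigoplus_tA_t$, where $A_t$ collects the summands of type $t$. Every sum of the $A_t$ over an upward closed set of types is fully invariant. Take distinct exceptional types $t_1,\dots,t_r$, numbered so that $t_i>t_j$ implies $i<j$. Let $G_j$ be the sum of those $A_t$ with $t\geq t_i$ for some $i\leq j$. Let $G_j^-$ be the same sum with $A_{t_j}$ omitted. Then
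\[G_1^-\leq G_1\leq G_2^-\leq\dots\leq G_r\]
is a chain of fully invariant direct summands, and $G_j/G_j^-\simeq A_{t_j}$.

Thus $Q$ acts on the group $A_{t_j}$ of odd rank. The non-trivial complex characters of $Q$ occur in a rational representation in conjugate pairs, so there is a fixed point $a\neq0$ in $A_{t_j}$. As $t_j$ is not $2$-divisible, $a=2^eb$ for some $e\geq0$ and $b\notin2A_{t_j}$. The element $b$ is fixed too, so $\fix{A_{t_j}/2A_{t_j},Q}\neq0$. Applying Lemma \ref{l:average}(3) to the image of the chain in $A/2A$, we see that $r$ is at most the defect.
\end{proof}

In particular, the cube of a torsion-free group need not be finitely integrable, although the cube of a periodic group always is. For mixed groups, the torsion subgroup and the torsion-free quotient do not decide the question.

\begin{example}
Let $T=\bigoplus_{n\geq1}(\Z/4^n)^2$, viewed inside the product $P$ of the same groups. Choose an element $e_n$ of order $4^n$ in the $n$-th factor. For $k\geq0$, let $x_k\in P$ have $n$-th coordinate $2^{n-k}e_n$ if $n\geq k$, and $0$ otherwise. Put $A=\langle T,x_0,x_1,\dots\rangle$. Then $2x_{k+1}-x_k\in T$ and $A/T\simeq\Z[1/2]$. Both $T$ and $A/T$ are finitely integrable by Example \ref{ex:21}.

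Suppose that $Q$ acts tightly on $A$. Since $T/2T$ embeds into $A/2A$, the action on $T$ is tight. By Lemma \ref{l:decomposition}, $2^e\fix{T,Q}=0$ for some $e$. The action on $A/T$ is trivial, as $|Q|$ is odd. Put $y_k=\sum_{q\in Q}qx_k$. Then $y_0$ has infinite order, and $2^ky_k-y_0\in\fix{T,Q}$. Hence $0\neq2^ey_0=2^{e+k}y_k$ for every $k$, contrary to $\bigcap_k2^kP=0$. So $A$ is not finitely integrable.
\end{example}

We finish by showing that total projectivity cannot be dropped from Theorem \ref{thm:ulm}. We use the following special case of Corner's realization theorem. The \emph{small} endomorphisms of a $2$-group $R$ form an ideal $E_s(R)$ of $\End R$, and each of them vanishes on $(2^nR)[2]$ for some $n<\omega$.

\begin{theorem}[{\cite[Theorem 2.1]{Cor}}]\label{thm:corner}
Let $B$ be a countable unbounded direct sum of cyclic $2$-groups, with torsion completion $\bar B$. Let $O$ be a subring of $\End{\bar B}$ which is a finitely generated $\Z_2$-module and leaves $B$ invariant. Assume that every element of $O$ vanishing on some $(2^n\bar B)[2]$ lies in $2O$. Then $\bar B$ has a pure subgroup $R\geq B$ such that $\End R=O\oplus E_s(R)$.
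\end{theorem}

\begin{proposition}\label{p:corner}
For all $d,k\geq1$, there is a $2$-group $R$ with $2^\omega R=0$ and $u_R(n)=dk$ for all $n<\omega$, such that
\begin{enumerate}
\item if $d=1$, then $R$ is not finitely integrable;
\item if $d>1$, then $R$ is finitely integrable, and $\gcd(|H:R|,2^d-1)>1$ for every finite-index integral $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=2^d-1$ and $O=\Z_2[\zeta_m]$. This is a local ring of rank $d$ over $\Z_2$, with maximal ideal $2O$. Theorem \ref{thm:corner} applies to $B=\bigoplus_{n\geq1}(O/2^nO)^k$, and the resulting group $R$ has the same Ulm invariants as $B$. If $d>1$, then $\zeta_m$ is an automorphism of $R$ of odd order without non-zero fixed points, so $R$ is finitely integrable.

Let $Q$ act tightly on $R$, and suppose that $\gcd(|Q|,m)=1$. The roots of unity of odd order in $O$ have order dividing $m$. So $Q$ has trivial image in $\End R/E_s(R)\simeq O$. It follows that $Q$ fixes the infinite group $(2^nR)[2]$ pointwise for some $n$, contrary to Lemma \ref{l:decomposition}(1). Both claims now follow from Corollary \ref{c:index}.
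\end{proof}

For $d=1$ and $k=2$, this group satisfies condition (3) of Theorem \ref{thm:ulm}, but not (1). For $d=5$, it satisfies (1), and the index is always divisible by $31$. By Example \ref{ex:21} and Corollary \ref{c:index}, it does not satisfy (4).

\section{The index}\label{sec:index}

For a finitely integrable abelian group $A$, let $o(A)$ be the least odd part of $|H:A|$, taken over all finite-index integrals $H$. By Corollary \ref{c:index}, it is the least order of a group acting tightly on $A$. We say that $u$ is \emph{almost divisible} by $d$ if $u(\sigma)$ is divisible by $d$ for all $\sigma$ apart from finitely many finite ordinals.

\begin{proposition}\label{p:odd}
Let $A$ be a finitely integrable periodic abelian group whose reduced $2$-part $R$ is totally projective. If $R$ is finite, then $o(A)=1$. Otherwise,
\[o(A)=\begin{cases}
3&\text{if $u_R$ is almost divisible by $2$,}\\
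7&\text{if $u_R$ is almost divisible by $3$, but not by $2$,}\\
21&\text{in the remaining cases.}
\end{cases}\]
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{thm:ulm}, we can assume $A=R$. By Lemma \ref{l:decomposition}(1), the trivial group acts tightly exactly when $R$ is finite. Theorem \ref{thm:ulm} and Example \ref{ex:21} give $o(R)\leq21$.

Suppose that $u_R$ is almost divisible by $d\in\{2,3\}$. Then $u_R=u_F+dw$ for a finite group $F$, and $w$ is admissible by Lemma \ref{l:sub}. So $R\simeq F\oplus B^d$ by Theorem \ref{thm:hill}. Example \ref{ex:21} gives $o(R)\leq3$ for $d=2$, and $o(R)\leq7$ for $d=3$.

Conversely, let $Q$ act tightly, with $1<|Q|<21$, and apply Lemma \ref{l:decomposition}. If $|Q|=7$, then all $d_i$ are equal to $3$, so $u_R$ is almost divisible by $3$. Otherwise the prime divisors of $|Q|$ are among $3,5,11,13,17,19$. The orders of $2$ modulo these primes are $2,4,10,12,8,18$. Hence all $d_i$ are even, and $u_R$ is almost divisible by $2$.
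\end{proof}

Table \ref{tab} illustrates the results on the countable reduced $2$-groups $R_{m,k}$ whose Ulm invariants are $m$ at all finite ordinals, $k$ at $\omega$, and zero afterwards. The group $R_{1,0}$ is the example from \cite[Theorem 9.4]{ACCM}, and $R_{3,2}$ is the one from \cite[Example 5.11]{ACCMQ}.

\begin{table}[ht]
\[\begin{array}{|c|ccccccc|}\hline
 &k=0&1&2&3&4&5&6\\\hline
m=1&-&-&-&-&-&-&-\\
m=2&3&-&3&-&3&-&3\\
m=3&7&-&-&7&-&-&7\\
m=4&3&-&3&-&3&-&3\\
m=5&21&-&21&21&21&21&21\\
m=6&3&-&3&7&3&21&3\\\hline
\end{array}\]
\caption{The values of $o(R_{m,k})$. A dash marks a group that is not finitely integrable.}\label{tab}
\end{table}

For uncountable $2$-groups, $o(A)$ is unbounded. Indeed, if $d$ is prime, then all prime divisors of $2^d-1$ exceed $d$, and Proposition \ref{p:corner} applies. A cyclic acting group still suffices there, by Theorem \ref{thm:ulm}(2). We now show that this fails for torsion-free groups. The first lemma is a variant of G.~Higman's theorem on torsion units of group rings.

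\begin{lemma}\label{l:units}
Let $G$ be an abelian group of odd order $n>1$, and let $\Lambda=\Z G/(\sum_{g\in G}g)$. Then the units of finite order in $\Lambda$ are the elements $\pm g$ with $g\in G$. In particular, the units of odd order form the group $G$.
\end{lemma}

\begin{proof}
Lift a unit of finite order to $x=\sum a_gg\in\Z G$. Adding a multiple of $\sum g$, we can assume that $s=\sum a_g$ satisfies $|s|\leq(n-1)/2$. Every non-trivial complex character $\chi$ of $G$ factors through $\Lambda$, so $|\chi(x)|=1$. Parseval's identity gives
\[s^2+n-1=n\sum a_g^2\geq n|s|.\]
Hence $(|s|-1)(|s|-n+1)\geq0$. The second factor is negative, so $|s|\leq1$. Then $0<\sum a_g^2\leq1$, and $x=\pm g$.
\end{proof}

The next proof prescribes an endomorphism ring by marking subspaces with primes, a method which goes back to Brenner and Butler \cite{BB}.

\begin{theorem}\label{thm:tf}
For every non-trivial finite abelian group $G$ of odd order, there is a countable torsion-free abelian group $A$ such that
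\begin{enumerate}
\item $G$ is a quotient of $H/A$ for every finite-index integral $H$ of $A$;
\item $A$ is finitely integrable, and its least index in an integral is $2|G|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=|G|$ and let $\Lambda$ be as in Lemma \ref{l:units}. It is a free abelian group of rank $n-1$. Consider the following submodules of $\Lambda^2$, indexed by $J=\{0,\infty\}\cup G$:
\[L_0=\Lambda\oplus0,\qquad L_\infty=0\oplus\Lambda,\qquad L_g=\{(a,ga):a\in\Lambda\}\quad(g\in G).\]
Each of them is a direct summand with quotient $\Lambda$. Choose distinct primes $p_j$, $j\in J$, not dividing $2n$, and put
\[M=\Lambda^2+\sum_{j\in J}\Z[1/p_j]\,L_j\ \leq\ \QQ\otimes\Lambda^2.\]
The localization of $M$ at a prime $p$ is $\Lambda_{(p)}^2+\QQ L_j$ if $p=p_j$, and $\Lambda_{(p)}^2$ otherwise. In the first case, its largest divisible subgroup is $\QQ L_j$, with quotient $\Lambda_{(p)}$.

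We claim that $\End M=\Lambda$. An endomorphism $\varphi$ extends to $\QQ\otimes\Lambda^2$ and preserves all localizations, hence all subspaces $\QQ L_j$. Using $L_0$, $L_\infty$ and the diagonal $L_1$, we get $\varphi(a,b)=(\alpha a,\alpha b)$ for a linear map $\alpha$. Using the other $L_g$, we see that $\alpha$ commutes with $G$. So $\alpha$ is the multiplication by some $r\in\QQ\otimes\Lambda$. By the description of the localizations, $r\Lambda_{(p)}\subseteq\Lambda_{(p)}$ for every prime $p$. Therefore $r\in\Lambda$, as claimed.

If $\tilde M$ is built in the same way from a disjoint set of primes, then every homomorphism $M\to\tilde M$ is zero. Indeed, after localizing at $p_j$ it maps the divisible group $\QQ L_j$ into $\Lambda_{(p_j)}^2$. So it kills $L_j$, and $L_0+L_\infty=\Lambda^2$.

Take groups $M_1,M_2,\dots$ of this form, using pairwise disjoint sets of primes, and put $A=\bigoplus_iM_i$. Each $M_i$ is fully invariant in $A$, and $M_i/pM_i\simeq(\Lambda/p\Lambda)^2$ for every prime $p$ dividing $2n$. As $n$ is odd, $\F_2G\simeq\F_2\oplus\Lambda/2\Lambda$. Consequently, for every subgroup $G_0\leq G$,
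\begin{equation}\label{eq:dim}
\dim\fix{M_i/2M_i,G_0}=2\,(|G:G_0|-1).
\end{equation}

(1) Let $H$ be a finite-index integral, and let $Q$ be the odd part of $K=H/A$. By Lemma \ref{l:units}, $Q$ acts on $M_i$ through a homomorphism $Q\to G$. The action on $A$ is tight, so by \eqref{eq:dim} this homomorphism is onto for all but finitely many $i$.

(2) By \eqref{eq:dim}, $G$ acts tightly on $A$ with defect zero. This gives an integral in which $A$ has index $2n$. By (1), every finite index is a multiple of $n$, so it remains to exclude $|K|=n$. In that case $K=Q$, and $[M_i,K]=[M_i,G]$ for almost all $i$. For a prime $p$ dividing $n$, the augmentation maps $\Lambda$ onto $\Z/p$, so $M_i/[M_i,G]\neq0$. Thus $A/[A,K]$ is infinite, contrary to Lemma \ref{l:necessary}(1).
\end{proof}

\end{document}
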